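# Density Elimination for Structural Extensions of Uninorm Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which extensions of the hypersequent calculi for uninorm logic **UL** and involutive uninorm logic **IUL** by simple structural rules admit density elimination. These rules correspond to the equations in join, product and unit. Every such extension of **UL** admits density elimination and is strongly standard complete. An extension of **IUL** has these properties exactly when each of its chains embeds into one of its chains with a fixed point of negation. We give explicit tests for this condition and deduce that contraction is the only obstruction among knotted rules. The theorem for **UL** fails if a rule may have an additional premise with empty succedent.

**Contents.** 1. Introduction. 2. Preliminaries. 3. A computational example. 4. Balanced rules and aperiodic chains. 5. The single-conclusion case. 6. Filling systems. 7. Gaps in aperiodic involutive chains. 8. Gaps under balanced rules. 9. The proof of the Main theorem. 10. Final remarks and open problems.

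**Notation.**

| Symbol | Meaning |
|---|---|
| $xy$, $1$, $\neg x$ | $x\odot y$, the unit $t$, and $x\to f$ |
| $(a,b)$ | a gap of a chain: $a<b$ with nothing in between |
| $a',\ b',\ e$ | $\neg b$, $\neg a$ and $bb'$, in an involutive chain |
| $A[p]$, $A[p,q]$ | the commutative monoids of formal monomials $xp^i$, $xp^iq^j$ with coefficient $x\in A$ |

## 1. Introduction

A fuzzy logic is standard complete if it is complete for its algebras on $[0,1]$. Jenei and Montagna [12] proved this for **MTL** by embedding chains into dense chains. Metcalfe and Montagna [13] dropped weakening and obtained the result for **UL** by eliminating the density rule

$$\frac{G\mid \Gamma,p\Rightarrow\Delta\mid \Pi\Rightarrow p,\Sigma}{G\mid\Gamma,\Pi\Rightarrow\Delta,\Sigma}\ (D)\qquad(p\text{ not in the conclusion})$$

from a hypersequent calculus. They left the case of **IUL** open. The main theorem of Wang [16] states that the strong density rule

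$$\frac{G\mid\{\Gamma_i,p\Rightarrow\Delta_i\}_{i\le n}\mid\{\Pi_j\Rightarrow p,\Sigma_j\}_{j\le m}}{G\mid\{\Gamma_i,\Pi_j\Rightarrow\Delta_i,\Sigma_j\}_{i\le n,\,j\le m}}\ (\mathcal D_0)\qquad(n,m\ge1,\ p\text{ not in the conclusion})$$

is admissible in the four calculi **GUL**, **GMTL**, **GIUL** and **GIMTL**. Wang has recently corrected and simplified the proof for **GIUL** [18, 19]. He has also obtained strong standard completeness of **IUL** from a representation theorem for a class of cyclic involutive chains [17]. Jenei [11] had densified the chains with $f=1$.

Less is known once structural rules are added. For **MTL**, Metcalfe and Tsinakis [14] covered all lattice-ordered monoid equations. For **UL**, there are results for knotted axioms [1, 4] and sufficient conditions on rules [2, 6]. In the involutive case there are sufficient conditions over **IMTL** [3] and work on $n$-potency [15]. To our knowledge, arbitrary simple rules have not been treated over **UL**, **IUL** or **IMTL**.

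A *simple rule* (cf. [8]) is given by an inequality

$$\rho:\quad s_0\le s_1\vee\dots\vee s_r,\qquad s_0=x_1\cdots x_\ell,\quad r\ge1,$$

where the $x_i$ are distinct and $s_1,\dots,s_r$ are monomials in them, the monomial $1$ being allowed. The corresponding structural rule is

$$\frac{G\mid\Gamma,s_1(\Pi_1,\dots,\Pi_\ell)\Rightarrow\Delta\quad\cdots\quad G\mid\Gamma,s_r(\Pi_1,\dots,\Pi_\ell)\Rightarrow\Delta}{G\mid\Gamma,\Pi_1,\dots,\Pi_\ell\Rightarrow\Delta},$$

with products read as multiset unions. For a set $R$ of simple rules, an *$R$-chain* is a totally ordered algebra of the base logic that satisfies $R$. A gap of an $R$-chain *can be filled* if some $R$-chain extending it has an element inside the gap. In an involutive chain, a gap $(a,b)$ is *central* if $a=\neg b$, and a *fixed point* is an element $p=\neg p$.

**Theorem 1.1 (Main theorem).** *Let $R$ be any set of simple rules.*

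**(A)** *Let $\mathbf{GL}$ be $\mathbf{GUL}$ or $\mathbf{GMTL}$. Then $(\mathcal D_0)$ is admissible in $\mathbf{GL}+R$, and every nontrivial countable $R$-chain embeds into an $R$-chain on $[0,1]$.*

**(B)** *Let $\mathbf{GL}$ be $\mathbf{GIUL}$ or $\mathbf{GIMTL}$. The following are equivalent.*

1. *$(D)$ is admissible in $\mathbf{GL}+R$.*
2. *$(\mathcal D_0)$ is admissible in $\mathbf{GL}+R$.*
3. *Every formula valid in the $R$-chains on $[0,1]$ is valid in all $R$-chains.*
4. *Every nontrivial countable $R$-chain embeds into an $R$-chain on $[0,1]$.*
5. *Every $R$-chain embeds into an $R$-chain with a fixed point.*
6. *Every central gap of every $R$-chain can be filled.*

The embedding statements give strong standard completeness, since they carry countermodels of arbitrary theories to $[0,1]$. The **GMTL** case of (A) follows already from [14].

The conditions in (B) can be made explicit. Call $\rho$ *balanced* if

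$$s_1^{\lambda_1}\cdots s_r^{\lambda_r}=s_0^K\quad\text{for some integers }\lambda_j\ge0\text{ with }K=\textstyle\sum_j\lambda_j>0.\tag{1}$$

Fix $i\le\ell$ and let $d_j$ be the exponent of $x_i$ in $s_j$. The *clause* $\rho_i$ is the following statement about all $v,y,x_1,\dots,x_\ell$:

> If $y^2>f$, if $vs_j(x)y^{d_j}\le f$ for all $j\ge1$ with $d_j\le1$, and if $vs_j(x)y^{d_j-2}\le1$ for all $j\ge1$ with $d_j\ge2$, then $(vs_0(x))^2\le f$.

We regard **GIMTL** as **GIUL** with the unbalanced rule $x\le1$ (weakening) included in $R$.

**Theorem 1.2.** *Consider $\mathbf{GIUL}+R$.*

**(a)** *If all rules of $R$ are balanced, or if $R$ contains weakening, then 1–6 hold iff every $R$-chain satisfies all clauses $\rho_i$ with $\rho\in R$.*

**(b)** *If some rule of $R$ is unbalanced, then 1–6 hold iff, for every central gap of every $R$-chain $A$, one of the one-point extensions $A^{\rm I},A^{\rm II}$ of Construction 7.2 satisfies $R$.*

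A *knotted rule* is $x^m\le x^n$ with $m\ge1$, $n\ge0$ and $m\ne n$. It is a *contraction* if $m=1<n$.

**Corollary 1.3.** *The following hold over $\mathbf{GIUL}$.*

**(a)** *A set of knotted rules satisfies 1–6 iff it contains no contraction.*

**(b)** *For every $R$, each nontrivial countable $R$-chain with $f=1$ embeds into an $R$-chain on $[0,1]$.*

**(c)** *If $R$ contains an unbalanced rule, a nontrivial countable $R$-chain embeds into an $R$-chain on $[0,1]$ iff it embeds into an $R$-chain with a fixed point.*

The main theorem of [16] consists of the cases $R=\emptyset$ and $R=\{x\le1\}$, and (b) with $R=\emptyset$ is due to Jenei [11]. Neither result is used below.

The proof rests on a dichotomy (Section 4). If some rule is unbalanced, no nontrivial group acts on an $R$-chain by multiplication. A new element of a gap can then be modelled by evaluating it at both endpoints at once (Sections 5 and 7). If all rules are balanced, we use other extensions, and (1) shows that they preserve the rules (Sections 5 and 8).

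We use polynomial extensions and frames as in [4, 7], and Girard's phase spaces [10]. Other borrowed ideas are credited where they occur.

## 2. Preliminaries

A *chain* is a bounded totally ordered commutative residuated lattice with a constant $f$. It is *involutive* if $\neg\neg x=x$. For **GMTL** we also require $1=\top$ and $f=\bot$. Embeddings preserve all operations and constants. In an involutive chain,
$$xy\le f\iff y\le\neg x,\qquad\text{and in particular}\qquad xf\le f\iff x\le1.$$

The calculi are those of [13] and [16, Definitions 2.5 and 2.6]. They include cut, and the external rules $(EW)$ and $(EC)$ apply to arbitrary components. A sequent $\Gamma\Rightarrow\Delta$ is true under a valuation if $\prod\Gamma\le\sum\Delta$, where $x+y=\neg(\neg x\neg y)$ and the empty sum is $f$. A hypersequent is valid if every valuation makes some component true. A rule is admissible if it preserves derivability. Admissibility of $(D)$ lets us remove its applications from a proof one at a time.

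Over chains, every equation in $\vee,\cdot,1$ with a nontrivial model amounts to finitely many simple rules. First reduce it to inequalities between a monomial and a join of monomials. Then substitute $\bot$ for variables absent from the left side. Finally replace $x^k$ on the left by $x_1\cdots x_k$, and take the join of all substitutions $x:=x_i$ on the right.

We use two standard facts [9, 13].

* An upward closed submonoid $T$ of a chain $A$ defines a quotient chain $A/T$, in which $\bar x\le\bar y$ iff $x\to y\in T$.
* The Dedekind–MacNeille completion of a chain $A$ is a chain into which $A$ embeds. It is involutive if $A$ is. Since products distribute over joins, it satisfies the simple rules that $A$ satisfies.

The next two lemmas are the usual links between density and dense chains [13, 14].

**Lemma 2.1.** *A hypersequent is derivable in $\mathbf{GL}+R$ iff it is valid in all $R$-chains. If $(D)$ is admissible, every underivable hypersequent fails in a countable dense $R$-chain.*

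*Proof.* Soundness is routine. Let $H$ be underivable. Choose a maximal set $\Theta$ of sequents that contains the components of $H$ and from which no derivable hypersequent can be formed. Call the sequents outside $\Theta$ accepted.

A sequent $S$ is accepted iff $H'\mid S$ is derivable for some $H'$ formed from $\Theta$. Hence accepted sequents are closed under the sequent rules. If both premises of $(COM)$ are accepted, so is one component of its conclusion. Thus "$\varphi\Rightarrow\psi$ is accepted" is a total preorder on formulas. Its quotient is a countable $R$-chain whose canonical valuation makes exactly the accepted sequents true. So $H$ fails there.

If $(D)$ is admissible, first enlarge $H$ in stages, running through all pairs $\varphi,\psi$. Whenever adding $\varphi\Rightarrow\psi$ keeps the current hypersequent underivable, add
$$\varphi\Rightarrow\psi\mid\varphi\Rightarrow p\mid p\Rightarrow\psi$$
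with $p$ fresh. Underivability is preserved, by $(D)$ and $(EC)$. If $\Theta$ contains all the components added, the resulting chain is dense. ∎

**Lemma 2.2.** *Suppose every gap of every $R$-chain extending $A$ can be filled. Then $A$ embeds into a dense $R$-chain. If $A$ is countable and nontrivial, it embeds into an $R$-chain on $[0,1]$. If all $R$-chains embed into dense ones, then $(\mathcal D_0)$ is admissible.*

*Proof.* Fill gaps transfinitely, taking unions at limits. If $A$ is countable, some countable dense subalgebra of the result contains $A$. Its completion is order-isomorphic to $[0,1]$.

Suppose the conclusion of $(\mathcal D_0)$ is underivable. Then it fails in a dense $R$-chain. Put
$$a_i=\textstyle\prod\Gamma_i\to\sum\Delta_i,\qquad b_j=\prod\Pi_j\cdot\prod_{\sigma\in\Sigma_j}\neg\sigma.$$
Failure means that $G$ is false and $a_i<b_j$ for all $i,j$. Any value of $p$ strictly between $\max a_i$ and $\min b_j$ falsifies the premise. ∎

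## 3. A computational example

Let $A=\{0,\frac13,\frac23,1\}$ be the four-element Łukasiewicz chain. Let $R$ consist of weakening and $xy\le x^2\vee y^3$. The latter holds in $A$: it is clear if $x\ge y$ or $y=1$, and otherwise $xy=0$.

To fill $(\frac23,1)$ we need a new element $p$, and its negation $q$ must lie in $(0,\frac13)$. Declare a monomial in $p,q$ to be at most $f$ when it is at most $f$ under both substitutions
$$(p,q)=(\tfrac23,\tfrac13)\qquad\text{and}\qquad(p,q)=(1,0).$$
Each substitution respects $R$, so their conjunction does too. The result is the chain
$$0<q<\tfrac13<\tfrac23<p<1,$$
with $p^2=p$, $px=x$ for $x\in\{\frac13,\frac23\}$, and $qx=0$ for $x<1$. In general the difficulty is to show that the resulting order is total. This is done in Section 7.

The central gap $(\frac13,\frac23)$ cannot be filled. An extension filling it contains some $x$ in the gap with $x\le\neg x$. For $y=\frac23$ we get $x^2=y^3=0<xy$. By the Main theorem, $(D)$ is not admissible in $\mathbf{GIUL}+R$.

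## 4. Balanced rules and aperiodic chains

**Definition 4.1.** A chain is *aperiodic* if $xyc=c$ implies $xc=c$.

**Lemma 4.2.** *A chain that satisfies an unbalanced rule is aperiodic.*

*Proof.* Suppose $xyc=c\ne xc$. If $xc<c$, then $yc>c$, so we may assume $xc>c$. Put $c_n=x^nc$ and $c_{-n}=y^nc$ for $n\ge0$. Multiplication by $x$ and $y$ shifts the index by $+1$ and $-1$ respectively. Hence $(c_n)_{n\in\mathbb Z}$ is strictly increasing.

Let $\nu_j$ be the exponent vector of $s_j$. Since the rule is unbalanced, $\nu_0$ is not in the convex hull of $\nu_1,\dots,\nu_r$. So some integer vector $w$ has $w\cdot\nu_0>w\cdot\nu_j$ for all $j\ge1$. Give $x_i$ the value $x^{w_i}$ if $w_i\ge0$, and $y^{-w_i}$ otherwise. Then $s_0c=c_{w\cdot\nu_0}>s_jc$ for all $j\ge1$, which contradicts the rule. ∎

A subset $F$ of a commutative monoid $M$ *respects* $\rho$ if, for all $v,x_1,\dots,x_\ell\in M$,
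$$vs_1(x),\dots,vs_r(x)\in F\quad\Longrightarrow\quad vs_0(x)\in F.\tag{2}$$
The inverse image of a principal down-set under a homomorphism into an $R$-chain respects $R$. So does an intersection of such sets.

**Lemma 4.3.** *Let $F$ be a set of monomials, and let $\zeta$ be $p$, $pq$ or $p^2$. Suppose that*

* *$w\zeta\in F$ iff $h(w)\le1$, where $h$ is a fixed homomorphism into a chain;*
* *$uu'/\zeta\in F$ whenever $u,u'\in F$ and $\zeta$ divides $uu'$.*

*Then (2) holds for a balanced rule whenever $\zeta$ divides $vs_0(x)$.*

*Proof.* Write $vs_0(x)=w\zeta$, and list each $vs_j(x)$ exactly $\lambda_j$ times. By (1), we get $K$ members of $F$ with product $w^K\zeta^K$.

Since $\zeta$ has at most two letters, if $K\ge2$ some two members $u,u'$ have a product divisible by $\zeta$. Replace them by $uu'/\zeta$. This leaves $K-1$ members of $F$ with product $w^K\zeta^{K-1}$. Repeating, we obtain $w^K\zeta\in F$. Thus $h(w)^K\le1$, and so $h(w)\le1$. ∎

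## 5. The single-conclusion case

Let $(a,b)$ be a gap of an $R$-chain $A$, not assumed involutive. Let $h:A[p]\to A$ fix $A$ and send $p$ to $b$. For $L\subseteq A[p]$ define
$$u\preceq u'\iff h(u)\le h(u')\ \text{ and }\ (u'v\in L\Rightarrow uv\in L\text{ for all }v).$$
This preorder is compatible with multiplication. Write $\equiv$ for the associated equivalence.

**Lemma 5.1.** *Suppose that $\preceq$ is total, that $h(u)\le c\in A$ implies $u\preceq c$, that $p\in L$ and $b\notin L$, and that $L$ respects $R$. Then the gap can be filled.*

*Proof.* Let $B$ consist of the $\preceq$-down-sets containing $\bot$, with product ${\downarrow}(XY)$. This is a complete residuated chain.

For $c\in A$ we have ${\downarrow}c=\{u:h(u)\le c\}$. So $c\mapsto{\downarrow}c$ is an order embedding that preserves products and bounds. It preserves residuals because $uc\preceq c'$ iff $h(u)\le c\to c'$. Interpret $f$ as ${\downarrow}f$. We have $p\not\preceq a$ and $b\not\preceq p$, so ${\downarrow}p$ lies in the gap.

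Given a rule and a tuple $x$ of monomials, choose the $\preceq$-largest $s_j(x)$ with $j\ge1$. The rule in $A$, together with (2), gives $s_0(x)\preceq s_j(x)$. The rule passes from monomials to down-sets. ∎

**Proposition 5.2.** *Every gap of every $R$-chain can be filled.*

*Proof.* By Lemma 4.2, two cases suffice.

**Case 1: $A$ is aperiodic.** Let $\alpha:A[p]\to A$ fix $A$ and send $p$ to $a$. Put
$$L=\{u:\alpha(u)\le a,\ h(u)\le b\}.$$
We have $u\preceq u'$ whenever $\alpha(u)\le\alpha(u')$ and $h(u)\le h(u')$. All hypotheses of Lemma 5.1 except totality are now clear. Since $a\preceq p\preceq b$, it suffices to show that every $u$ satisfies $u\equiv h(u)$ or $u\equiv p$.

Suppose $h(u)\not\preceq u$. Then $u=xp^n$ with $n\ge1$, and some $v$ has $uv\in L$ and $h(u)v\notin L$. Hence $b\le h(u)\alpha(v)\le h(uv)\le b$, that is,
$$xb^{n-1}\alpha(v)\,b=b.$$
Aperiodicity gives $xb=b=\alpha(v)b$, and also $b^2=b$ if $n\ge2$. So $h(u)=b$. Moreover $\alpha(u)\le a$, since otherwise $\alpha(uv)\ge b\alpha(v)=b$. Thus $u\preceq p$.

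To prove $p\preceq u$, suppose $uw\in L$ and $pw\notin L$. Then $bh(w)\le b$ and $a\alpha(w)\ge b$. If $n\ge2$, then $b=b^2\le a\alpha(w)b\le ab$. So for every $n\ge 1$,
$$\alpha(uw)\ge xa^{n-1}b\ge xb=b,$$
a contradiction.

**Case 2: all rules are balanced.** We use the one-gap extension of [4, 7], given by
$$L=\{x\in A:x\le a\}\cup\{wp:h(w)\le1\}.$$
Note that $h(u)\le a$ implies $u\in L$, which in turn implies $h(u)\le b$. Also $p\in L$ and $b\notin L$.

If $h(u)\le c\in A$, then $u\preceq c$, as one checks separately for $v\in A$ and for $v=wp$.

Next let $h(u)<h(u')$ with $u'=wp$. If $u'v\in L$ and $uv\notin L$, then $h(uv)=b$ and $h(wv)\le1$. This gives $h(u')=h(w)h(u)h(v)\le h(u)$, which is false. So $u\preceq u'$.

Finally, $wp\preceq w'p$ whenever $h(w)\le h(w')$. Therefore $\preceq$ is total.

If $u\in L$ and $wp\in L$, then $uw\in L$. This is clear if $p$ divides $u$, or if $u,w\in A$. If $u\in A$ and $w=w'p$, then $h(uw')\le bh(w')=h(w)\le1$. So Lemma 4.3 applies with $\zeta=p$, and proves (2) when $p$ divides $vs_0(x)$. Otherwise $v$ and all $x_i$ lie in $A$, where the rule holds. ∎

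## 6. Filling systems

In Sections 6–8, $A$ is an involutive $R$-chain with a gap $(a,b)$. Its dual gap is $(a',b')=(\neg b,\neg a)$. Filling either gap fills the other, and the gap is central iff $b=b'$. For $e=bb'>f$, residuation gives
$$xe>f\iff xb\ge b\iff xb'\ge b'.\tag{3}$$

**Definition 6.1.** A *filling system* consists of a commutative monoid $M$ containing $A$ as a submonoid, a set $F\subseteq M$, and elements $p,q\in M$, such that:

* **(F1)** $F\cap A={\downarrow}f$ and $\bot M\subseteq F$;
* **(F2)** $uv,u'v'\in F$ implies $uv'\in F$ or $u'v\in F$;
* **(F3)** $uc\in F$ and $v\neg c\in F$, with $c\in A$, imply $uv\in F$;
* **(F4)** $F$ respects $R$;
* **(F5)** $pq\in F$, $pb'\notin F$ and $qb\notin F$.

From now on, $u\preceq u'$ means that $u'v\in F$ implies $uv\in F$ for all $v$. The associated equivalence $\equiv$ is a monoid congruence. Condition (F2) says exactly that $\preceq$ is total.

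**Lemma 6.2.** *If a filling system exists, the gap can be filled.*

*Proof.* For $X\subseteq M$ let $X^\perp=\{v:Xv\subseteq F\}$. The sets $X=X^{\perp\perp}$ form a complete commutative involutive residuated lattice $B$, with product $(XY)^{\perp\perp}$, negation $X^\perp$ and $f=F$ [10]. Every element of $B$ is an intersection of sets $\{v\}^\perp$. These sets are totally ordered by (F2), so $B$ is a chain.

Put $\hat u=\{u\}^{\perp\perp}$. By (F1) and (F3), $\hat c=\{\neg c\}^\perp$ for $c\in A$. Hence $\hat c\subseteq\hat d$ iff $c\neg d\le f$, that is, iff $c\le d$. The map $c\mapsto\hat c$ also preserves products, $1$, negation and $\bot$, so it is an embedding. By (F5), $\hat p\not\subseteq\hat a$ and $\hat b\not\subseteq\hat p$.

Finally, let $X_1,\dots,X_\ell\in B$ and let $v\in s_j(X)^\perp$ for all $j\ge1$. By (F4), $vs_0(x)\in F$ for all choices $x_i\in X_i$. So $v\in s_0(X)^\perp$, and $B$ satisfies $R$. ∎

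## 7. Gaps in aperiodic involutive chains

Assume that $A$ is aperiodic. Put
$$k=ab'\vee ba'\le f,\qquad S=\{x\in A:xb=b,\ xb'=b'\}.$$
The set $S$ is a convex submonoid. By aperiodicity it contains all factors of its elements. It does not contain both $a$ and $b$, since $ab'\le f<bb'$.

We have $xk\le f$ iff $xb\le b$ and $xb'\le b'$. By (3), $xk\le f<xe$ therefore holds exactly for $x\in S$. If $x\notin S$, then $xy\notin S$ for every $y$, so $xyk\le f$ iff $xye\le f$. By involutivity,
$$xe=xk\qquad(x\notin S).\tag{4}$$

**Proposition 7.1.** *Every noncentral gap of an aperiodic involutive $R$-chain can be filled.*

*Proof.* Let $\alpha,\beta:A[p,q]\to A$ fix $A$, with
$$\alpha(p)=a,\quad\alpha(q)=b',\qquad\beta(p)=b,\quad\beta(q)=a'.$$
Put $F=\{u:\alpha(u)\le f,\ \beta(u)\le f\}$. Conditions (F1), (F3), (F4) and (F5) are immediate.

We have $u\preceq u'$ whenever $\alpha(u)\le\alpha(u')$ and $\beta(u)\le\beta(u')$. In particular $a\preceq p\preceq b$ and $a'\preceq q\preceq b'$. The two gaps are distinct, so $\preceq$ is total on $A\cup\{p,q\}$. It remains to show that a product of two elements of this set is equivalent to an element of it.

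The construction is symmetric under exchanging $(a,b,p,\alpha)$ with $(a',b',q,\beta)$. So we need only consider $xp$, $p^2$ and $pq$.

Let $u,u'\in A[p]$ with $\beta(u)=\beta(u')$. Each of the following conditions implies $u\equiv u'$:

* **(C1)** $\alpha(u)b'=\alpha(u')b'$;
* **(C2)** $cb'=ca'$ for some $c$ with $\alpha(u)\vee\alpha(u')\le c\le\beta(u)$.

For (C1), if $q$ divides $v$, then $uv$ and $u'v$ have the same values under $\alpha$ and $\beta$. If not, their membership in $F$ is decided by $\beta$ alone. For (C2) and $v=xp^iq^j$, we have
$$\alpha(uv)\le cxa^i(b')^j=cxa^i(a')^j\le\beta(uv),$$
and likewise for $u'$. So again $\beta$ alone decides membership.

**Step 1: $xp$.** If $x\in S$, then $xp\equiv p$ by (C1). If $x\notin S$, then (4) shows that $xbb'$ equals $xab'$ or $xba'$. Hence $xp\equiv xb$, by (C1) or by (C2) with $c=xb$.

**Step 2: $p^2$ when $b\notin S$.** By (4), $b^2b'=bk$.

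* If $k=ba'$, then $p^2\equiv b^2$ by (C2) with $c=b^2$.
* If $k=ab'$ and $a\notin S$, then $b^2b'=ae=ak=a^2b'$. So $p^2\equiv b^2$ by (C1).
* Otherwise $a\in S$ and $ba'<k=ab'=b'$. Then $ba'\le a'$, which means $b^2\le b$. Also $b^2\ge ab=b$ and $a^2b'=ab'$. So $p^2\equiv p$ by (C1).

**Step 3: $p^2$ when $b\in S$.** Now $b^2=b$, $e=b'$ and $a\notin S$. So $ab'=ak$ by (4).

* If $k=ab'$, then $a^2b'=ab'$, and $p^2\equiv p$ by (C1).
* If $k=ba'$, note that $b^2=b$ gives $ba'\le a'$. Thus $ab'=aba'\le aa'\le ab'$. Moreover $bb'=b'$ gives $ab\le a$, so $a^2\le a$. Then $p^2\equiv p$ by (C2) with $c=a$.

**Step 4: $pq$.** By symmetry assume $k=ab'$. We have $aq\preceq pq\preceq k$. If $a\notin S$, the symmetric form of Step 1 gives $aq\equiv k$, and so $pq\equiv k$.

If $a\in S$, then $q\equiv aq\preceq pq$ and $\alpha(pq)=k=b'$. Either $\beta(pq)\le a'$, and then $pq\equiv q$, or $\beta(pq)=b'$, and then $pq\equiv b'$. ∎

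Now let the gap be central. Then $k=ab$, $e=b^2$ and $S=\{x:xb=b\}$. Note that $k\notin S$, because $a$ and $b$ are not both in $S$.

**Construction 7.2.** Order $A\cup\{p\}$ by $a<p<b$. For $x\in A$ put $xp=p$ if $x\in S$, and $xp=xb$ otherwise.

* The structure $A^{\rm I}$ is obtained by setting $p^2=ab$.
* The structure $A^{\rm II}$ is defined only when $1\le a=a^2$. It is obtained by setting $p^2=p$.

**Lemma 7.3.** *These are ordered monoids. If one of them satisfies $R$, the gap can be filled.*

*Proof.* Put $\omega_0=1$ and $\omega_1=b$. For $d\ge2$, put $\omega_d=ab^{d-1}$ in type I and $\omega_d=b$ in type II. In type II we have $k=b$, because $1\le a$ and $a^2b=ab\le f$. Define
$$F_{\rm I}\text{ or }F_{\rm II}=\{xp^d\in A[p]:x\omega_d\le f\},\qquad q=p.$$
Conditions (F1) and (F5) hold. The following identities hold for all $d\ge0$, by inspection and (4).

* $a\omega_d\le\omega_{d+1}\le b\omega_d$. Hence $a\preceq p\preceq b$.
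* $x\omega_{d+1}=\omega_{d+1}$ for $x\in S$. Hence $xp\equiv p$.
* $x\omega_{d+1}=xb\omega_d$ for $x\notin S$. Hence $xp\equiv xb$.
* In type I, $\omega_{d+2}=k\omega_d$, using $ke=k^2$ when $d\ge2$. Hence $p^2\equiv k$. In type II, clearly $p^2\equiv p$.

By (F1) and (F5), distinct elements of $A\cup\{p\}$ are inequivalent. So $A[p]/{\equiv}$ is the ordered monoid of Construction 7.2. This proves (F2), and shows that (F4) holds iff that monoid satisfies $R$.

For (F3), we may take $u,v\in A\cup\{p\}$. The cases $u,v\in A$ and $u=v=p$ are clear. If $u=p$ and $v\in A$, the hypotheses say $cb\le f$ and $v\le c$, so $vb\le f$. The other case is symmetric. ∎

**Lemma 7.4.** *If $A$ embeds into an aperiodic $R$-chain $C$ with a fixed point, then $A^{\rm I}$ or $A^{\rm II}$ satisfies $R$.*

*Proof.* The fixed point $p$ of $C$ lies in the central gap. Let $F_C$ be the set of monomials of $A[p]$ whose value in $C$ is at most $f$. It respects $R$, and it agrees with $F_{\rm I}$ and $F_{\rm II}$ in degrees $0$ and $1$.

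Suppose $p^2=p$. Then $p\le f$, so $1\le p$, and hence $1\le a$. Also $a^2\le p$, so $a^2=a$. Thus $A^{\rm II}$ is defined and $F_C=F_{\rm II}$. From now on let $p^2\ne p$, and use the $\omega_d$ of type I.

*Claim 1: $F_C\subseteq F_{\rm I}$.* We use induction on the degree $d\ge2$. If $xp^2\le f$, then $xa\le xp\le p$. So $xa\le a$, that is, $xab\le f$.

Let $d\ge3$, and suppose $xp^d\le f<xab^{d-1}$. Then $y=xb^{d-2}$ satisfies $yk>f\ge k$, so $y>1$. We show that $x\omega_{d-2}>1$. For $d=3$ this element is $y$. For $d\ge4$ put $z=xb^{d-4}$, so that $x\omega_{d-2}=zk$ and $y=ze$. If $z\notin S$, apply (4). If $z\in S$, then $b^2=y>1$, so $a\ge1$ and $zk=ab\ge b>1$.

Thus $xf\omega_{d-2}>f$. By induction $xfp^{d-2}>f$, so $w=xp^{d-2}>1$ in $C$. But $wp^2\le f$ gives $wp\le p$, so $wp=p$. Since $p$ is a factor of $w$, aperiodicity gives $p^2=p$, a contradiction.

*Claim 2: if $xp^d\in F_{\rm I}$, and $x\notin S$ or $x\le1$, then $xp^d\in F_C$.* Let $d\ge2$ and $y=xb^{d-2}$, so that $yk\le f$. If $y\notin S$, then $xp^d\le ye=yk\le f$.

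If $y\in S$, then $x\in S$, so $x\le1$. When $d\ge3$ we also have $b\in S$. Then $b\le1$, since otherwise convexity would put $a$ in $S$. Hence $y\le1$, and $xp^d\le yp^2\le f$.

Now suppose (2) fails for $F_{\rm I}$. Then $p$ divides $vs_0(x)$, since $A$ satisfies $R$. Among the coefficients of $v,x_1,\dots,x_\ell$, replace by $1$ each one that lies in $S$ and exceeds $1$. The premises of (2) stay in $F_{\rm I}$, because their coefficients do not increase. The conclusion stays outside, because $S$ fixes $\omega_d$ for $d\ge1$.

Since $S$ is closed under factors, the coefficient of each premise is now outside $S$ or at most $1$. By Claim 2 all premises lie in $F_C$. So the conclusion lies in $F_C\subseteq F_{\rm I}$, a contradiction. ∎

## 8. Gaps under balanced rules

In this section all rules of $R$ are balanced. We first pass to a quotient. Call the gap *reduced* if $xb\ge b$ implies $x\ge1$.

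**Lemma 8.1.** *Let $T=\{x:xb\ge b\}$. Then $(\bar a,\bar b)$ is a reduced gap of $A/T$. If it can be filled, so can $(a,b)$.*

*Proof.* The set $T$ is an upward closed submonoid, and $b\to a\notin T$. So $(\bar a,\bar b)$ is a gap. If $b\to xb\in T$, then $xb\ge b(b\to xb)\ge b$, so $x\in T$. Thus the gap is reduced.

Let an $R$-chain $C\supseteq A/T$ contain $\bar p$ with $\bar a<\bar p<\bar b$. Extend the quotient map to $\pi:A[p,q]\to C$ by $\pi(p)=\bar p$ and $\pi(q)=\neg\bar p$. Put
$$F=\{x\in A:x\le f\}\cup\{u\notin A:\pi(u)\le f\}.$$
Conditions (F1) and (F5) are clear. If the conclusion of (F3) or (F4) lies in $A$, so do all its factors, and we argue in $A$. Otherwise we argue in $C$.

For (F2), suppose $uv,u'v'\in F$ and $uv',u'v\notin F$. Since $C$ is a chain, we may assume $\pi(uv')\le f$. Then $u,v'\in A$ and $u>\neg v'$. Hence $\pi(u')\le\neg\pi(v')\le\pi(u)$, so $\pi(u'v)\le f$. This forces $u',v\in A$ as well. But (F2) holds inside $A$. ∎

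Let the gap now be reduced. By (3),
$$xe\le f\iff x<1.\tag{5}$$
It follows that $e$ covers $f$: if $y>f$, then $\neg y<1$, so $e\le y$. It also follows that
$$z\text{ invertible and }ze=e\quad\Longrightarrow\quad z=1,\tag{6}$$
because both $z$ and $z^{-1}$ are at least $1$.

If $z$ is invertible, replacing $f$ by $zf$ gives another involutive $R$-chain, with negation $x\mapsto z\neg x$. This can be undone in any extension, so it does not affect which gaps can be filled. We call it *twisting*. The same normalization is used in [17].

Both constructions below break ties in the following way.

**Lemma 8.2.** *Let $h:M\to A$ preserve products, and let $F=\{u:h(u)<\theta\}\cup X$, where $\theta\in A$ and $X\subseteq h^{-1}(\theta)$. Suppose that*
$$uv\in X\text{ and }h(u')<h(u)\quad\Longrightarrow\quad h(u'v)<\theta.\tag{7}$$
*Then it suffices to check (F2) when $uv,u'v'\in X$, $h(u)=h(u')$ and $h(v)=h(v')$.*

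*Proof.* Let $uv,u'v'\in F$ and $uv',u'v\notin F$. If $h(u')<h(u)$, then $h(u'v)<\theta$, by monotonicity or by (7). This is impossible. By symmetry, $h(u)=h(u')$ and $h(v)=h(v')$. Thus $h(uv)=h(u'v')=h(uv')\ge\theta$, and both products lie in $X$. ∎

The next proof enlarges the group of units lexicographically, an idea also used in [11, 17].

**Lemma 8.3.** *A reduced gap can be filled if $f$ is invertible.*

*Proof.* By twisting, assume $f=1$. Let $N$ be the ideal of noninvertible elements. It is closed under negation. For $x\in N$ and any $y$ we have $xy\ne1$, so by (5), $xye\le1$ iff $xy\le1$. Hence $xe=x$.

Put $\iota=1$ if $e$ is invertible, and $\iota=e$ otherwise. This is an idempotent that fixes $N$. Let $H$ be the totally ordered group of units of the monoid $\iota A$. On the disjoint union
$$M=N\sqcup(H\times\mathbb Z)$$
keep the products of $N$ and of the group $H\times\mathbb Z$, and put $(y,i)x=yx$ for $x\in N$. This is a commutative monoid. By (6), $A$ embeds into it by fixing $N$ and sending an invertible $z$ to $(z\iota,0)$.

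Define $h:M\to\iota A$ by $h(x)=x$ and $h(y,i)=y$. Put
$$X=\{(\iota,i):i\le0\},\qquad F=\{u:h(u)<\iota\}\cup X.$$

(F1) holds because $e$ covers $1$ and $z\mapsto z\iota$ is strictly monotone on invertible elements.

(F2) Factors of elements of $X$ lie in $H\times\mathbb Z$, which gives (7). In the case left by Lemma 8.2, the integer coordinates of $uv'$ and $u'v$ have sum at most $0$. So one of the two lies in $X$.

(F3) If $c$ is invertible, then $\neg c=c^{-1}$, and $F$ is closed under products. If $c\in N$, the hypotheses give $h(u)\le\neg c$ and $h(v)\le c$. So $h(uv)\le c\neg c<1\le\iota$, since $c\neg c\in N$.

(F4) The rule in $A$ gives $h(vs_0(x))\le\iota$, and we may assume equality. Then $h(v)$ and all $h(x_i)$ lie in $H$. By (1), every premise with $\lambda_j>0$ has $h$-value $\iota$, and so lies in $X$. Every variable occurs in such a premise. Hence $v$ and all $x_i$ lie in $H\times\mathbb Z$. Applying (1) to the integer coordinates gives $vs_0(x)\in X$.

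(F5) The elements $b\iota$ and $b'\iota$ lie in $H$. Take $p=(b\iota,-1)$ if $b$ is invertible, take $p=(b,1)$ otherwise, and let $q=p^{-1}$. Then $pq\in X$. If $b$ is invertible, then $qb=(\iota,1)$, and $pb'$ is either $(e,-1)$ with $e>\iota$, or $e\in N$ with $e=\iota$. If $b$ is not invertible, then $\iota=e$ and $qb=e\in N$, while $pb'$ is $e\in N$ or $(e,1)$. In all cases $pb',qb\notin F$. ∎

Call a reduced gap *self-dual* if $b'=zb$ for some invertible $z$.

**Lemma 8.4.** *Let the gap be reduced and let $f$ be noninvertible. The gap can be filled in each of these cases:*

* *(i) it is not self-dual;*
* *(ii) it is central, and $A$ satisfies all clauses $\rho_i$ with $\rho\in R$.*

*Proof.* In case (i) let $M=A[p,q]$. The elements $b,b'$ are not both invertible, so by symmetry we may assume that $b'$ is not. In case (ii) let $M=A[p]$ and $q=p$.

Let $h:M\to A$ fix $A$, with $h(p)=b$ and $h(q)=b'$. Put
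$$X=\{wpq:h(w)=1\},\qquad F=\{u:h(u)\le f\}\cup X.$$
By (5), $wpq\in F$ iff $h(w)\le1$. Thus one occurrence of $pq$ is read as $f$, much as a cycle of labels produces a constant in the density transformation of [16, 18]. Conditions (F1) and (F5) are clear.

(F2) We apply Lemma 8.2 with $\theta=e$. If $uv\in X$, then $h(u)=z\gamma$ and $h(v)=z^{-1}\gamma'$, where $z$ is invertible and
$$(\gamma,\gamma')\in\{(1,e),\ (b,b'),\ (b',b),\ (e,1)\}.$$
In all four cases, $x<\gamma$ implies $x\gamma'\le f$. This proves (7).

So let $uv,u'v'\in X$, with $h(u)=h(u')$ and $h(v)=h(v')$. All coefficients involved are invertible. We claim that one of $uv',u'v$ has the form $wpq$ with $h(w)$ invertible.

* Suppose $b$ is not invertible. Then $X=\{pq\}$, and up to an invertible coefficient $u$ is $1$, $p$, $q$ or $pq$. The first form occurs iff $h(u)$ is invertible, and the last iff $h(v)$ is. In case (i) the middle forms have different $h$-values, since the gap is not self-dual. In case (ii) they coincide. So $u$ and $u'$ have the same letters, and $uv'$ has the required form.
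* Suppose $b$ is invertible, in case (i). Each element of $X$ contains exactly one $q$, and a factor contains it iff its $h$-value is noninvertible. So $uv'$ and $u'v$ each contain exactly one $q$. At least one of them contains $p$.
* Suppose $b$ is invertible, in case (ii). The degrees of $uv'$ and $u'v$ have sum at least $4$, so one of them is at least $2$.

This proves the claim. Since $h(w)e=e$, (6) gives $h(w)=1$, as required.

(F3) If neither hypothesis lies in $X$, apply $h$. If both do, then $c$ and $\neg c$ are invertible, and so is $f=c\neg c$. This is excluded. By symmetry, it remains to consider $uc\in X$ and $h(v)\le c$. Then $u=wpq$ with $h(w)c=1$. So $h(wv)\le1$ and $uv\in F$.

(F4) We verify the closure condition of Lemma 4.3 for $\zeta=pq$. Let $u,u'\in F$ with $pq$ dividing $uu'$. If $u=wpq$, then $h(w)\le1$, so $wu'\in F$; the same applies to $u'$. If $pq$ divides neither, we may write $u=wp$ and $u'=w'q$. Then $h(w)\le a'$ and $h(w')\le a$, so $h(ww')\le f$.

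Hence (2) holds whenever $pq$ divides $vs_0(x)$. It also holds whenever $pq$ divides no premise, by applying $h$. This covers case (i).

In case (ii) one possibility remains: some $x_i$ has degree one, while $v$ and the other variables lie in $A$. The premises of (2) are then exactly the hypotheses of $\rho_i$, evaluated at the coefficients and at $y=b$. So $vs_0(x)=cp$ with $c^2\le f$. Since $b^2>f$, we get $c\le a$, and hence $cp\in F$. ∎

## 9. The proof of the Main theorem

**Proof of Theorem 1.1.** Part (A) follows from Proposition 5.2 and Lemma 2.2. The equations $1=\top$ and $f=\bot$ needed for **GMTL** are preserved by embeddings. We turn to (B).

**6 ⇒ 2 and 4.** By Lemma 2.2, it suffices to fill every gap. If some rule is unbalanced, use Lemma 4.2, Proposition 7.1 and condition 6.

Otherwise, by Lemma 8.1, we may assume that the gap is reduced. Lemmas 8.3 and 8.4(i) leave only the self-dual case $b'=zb$. Twist by $z^{-1}$. The new negation of $b$ is
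$$z^{-1}\neg b=\neg(zb)=\neg b'=a.$$
So the gap becomes central, and condition 6 applies.

**2 ⇒ 1** and **4 ⇒ 3** are immediate.

**1 ⇒ 3.** By Lemma 2.1, a formula that fails in some $R$-chain fails in a countable dense one. It therefore fails in the completion of that chain, which is isomorphic to an $R$-chain on $[0,1]$.

**3 ⇒ 5.** Let $\mathcal K$ be the class of $R$-chains with a fixed point. It is elementary and closed under quotients. It contains all $R$-chains on $[0,1]$, since an order-reversing bijection of $[0,1]$ is continuous.

Suppose an $R$-chain $A$ embeds into no member of $\mathcal K$. Apply compactness to its diagram, combining true formulas by $\wedge$ and false ones by $\vee$. We obtain formulas $\varphi,\psi$ such that

* some valuation in $A$ has $1\le\varphi$ and $\psi<1$;
* throughout $\mathcal K$, $1\le\varphi$ implies $1\le\psi$.

We claim that $(\varphi\wedge1)^n\le\psi$ holds throughout $\mathcal K$ for some $n$. Otherwise an ultraproduct of counterexamples has $(\varphi\wedge1)^n>\psi$ for all $n$. Its quotient by the upward closure of these powers belongs to $\mathcal K$, and there $1\le\varphi$ and $\psi<1$. This proves the claim.

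By condition 3, the same inequality holds in $A$. This contradicts the valuation above.

**5 ⇒ 6.** A fixed point of an extension lies strictly inside the central gap. ∎

**Proof of Theorem 1.2.** For (b), all $R$-chains are aperiodic. Condition 5 implies the test by Lemma 7.4, and the test implies condition 6 by Lemma 7.3.

For (a), first consider an $R$-chain with a fixed point $p$, and assume the hypotheses of $\rho_i$. From $y^2>f\ge p^2$ we get $y>p$. Hence $vs_j(x)p^{d_j}\le f$ for all $j\ge1$. Applying $\rho$ with $x_ip$ in place of $x_i$ gives $vs_0(x)p\le f$. So $vs_0(x)\le p$ and $(vs_0(x))^2\le f$. The clauses pass to subalgebras, so condition 5 implies them.

Conversely, assume the clauses. For balanced $R$, condition 6 follows from Lemmas 8.1, 8.3 and 8.4(ii), since a central gap stays central in the quotient.

If $R$ contains weakening, then $1=\top$ and $f=\bot$, and $F_{\rm I}$ contains every monomial of degree at least $2$. So we need only check (2) when $vs_0(x)$ has degree at most $1$. If all $x_i$ lie in $A$, use the rule in $A$. If $p$ occurs in $x_i$, use $\rho_i$ with $y=b$, as at the end of Lemma 8.4; the hypotheses with $d_j\ge2$ hold automatically. Lemma 7.3 then gives condition 6. ∎

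**Proof of Corollary 1.3.** (a) The two-element Boolean chain satisfies every knotted rule. A fixed point $p$ of an extension satisfies $p^n\le f<p$ for $n\ge2$. So condition 5 fails if $R$ contains a contraction.

Suppose $R$ contains no contraction. If $R$ is empty, apply Theorem 1.2(a). Otherwise its rules are unbalanced, and by Theorem 1.2(b) we need only check $p^m\le p^n$ in $A^{\rm I}$ or $A^{\rm II}$. In $A^{\rm I}$ we have $p^d=ab^{d-1}$ for $d\ge2$. If $b\notin S$ and $d\ge3$, this equals $b^d$ by (4).

Let $b\le1$, and use $A^{\rm I}$. Rules with $m>n$ hold because $p<1$. For $2\le m<n$, either $b\in S$ and $p^m=ab=p^n$, or $b\notin S$ and $p^m\le b^m\le b^n=p^n$.

Let $b>1$. Then $a\ge1$, $b\notin S$, and no rule has $n=0$. Rules with $m<n$ hold because $p>1$. If every rule with $m>n$ has $n\ge3$, use $A^{\rm I}$, where $p^m\le b^m\le b^n=p^n$. Otherwise some rule has $m>n$ and $n\le2$, which gives $a^3=a^2$. Then
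$$(a^2)^2=a^2\le f<b^2,$$
so $a^2<b$ and hence $a^2=a$. In $A^{\rm II}$ we have $p^m=p=p^n$ for every rule.

(b) The equation $f=1$ passes to extensions and quotients, and it excludes central gaps. Fill all gaps by Proposition 7.1 if some rule is unbalanced, and by Lemmas 8.1 and 8.3 otherwise. Then apply Lemma 2.2.

(c) Chains on $[0,1]$ have fixed points. Conversely, pass to a countable extension with a fixed point. No further extension has a central gap, so Proposition 7.1 and Lemma 2.2 apply. ∎

## 10. Final remarks and open problems

One might hope to extend Theorem 1.1(A) to all analytic structural sequent rules in the sense of [5]. This is impossible.

**Proposition 10.1.** *The rule $(D)$ is not admissible in $\mathbf{GUL}$ extended by*
$$\frac{G\mid\Pi\Rightarrow\qquad G\mid\Gamma,\Lambda\Rightarrow\Delta\qquad G\mid\Gamma,\Lambda,\Lambda,\Pi\Rightarrow\Delta}{G\mid\Gamma,\Lambda,\Pi\Rightarrow\Delta}.$$

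*Proof.* The proof of Lemma 2.1 shows that this calculus is sound and complete for the chains satisfying
$$w\le f\quad\Longrightarrow\quad xw\le x\vee x^2w.\tag{8}$$
The hypersequent
$$y\Rightarrow p\ \mid\ p,\neg y\Rightarrow t\ \mid\ y\Rightarrow y\odot y\odot f$$
is valid in these chains. Indeed, if the first two components fail, then $pf\ge py\neg y\ge y>p$. So (8) gives $y\le pf\le p^2f\le y^2f$. An application of $(D)$ would yield
$$y,\neg y\Rightarrow t\ \mid\ y\Rightarrow y\odot y\odot f.\tag{9}$$

Take the ordered infinite cyclic group $\{z^n:n\in\mathbb Z\}$ with $z>z^0$. Adjoin a new identity $1$ with $z^{-1}<1<z^0$. Then adjoin bounds, with $\bot$ absorbing and $\top x=\top$ for $x\ne\bot$. This is a residuated chain; in particular, $z^n\to z^m=z^{m-n}$ and $z^n\to1=z^{-n-1}$.

Put $f=z^0$. Condition (8) holds: $xw\le x$ if $x\ne1$, and $xw=x^2w$ if $x=1$. At $y=z^{-1}$ we have $y\neg y=z^0>1$ and $y^2f=z^{-2}<y$. So (9) fails and is not derivable. ∎

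Since (9) holds in every dense chain satisfying (8), the extension of **UL** by the corresponding $\mathcal N_2$ axiom
$$x\odot(w\wedge f)\to\bigl(x\vee(x\odot x\odot w)\bigr)$$
is not standard complete.

Three questions remain open here.

1. The tests of Theorem 1.2 quantify over all $R$-chains. Is it decidable, for finite $R$, whether $\mathbf{GIUL}+R$ admits density elimination?
2. Our admissibility proofs are semantic and concern calculi with cut. How much must proofs grow when $(D)$ is eliminated?
3. We use commutativity throughout, so the noncommutative representation theorem of [17] is not subsumed. Which simple rules can be preserved in that setting?

## References

[1] P. Baldi, A note on standard completeness for some extensions of uninorm logic, *Soft Computing* 18 (2014), 1463–1470.

[2] P. Baldi, A. Ciabattoni, Standard completeness for uninorm-based logics, *Proc. ISMVL*, 2015.

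[3] P. Baldi, A. Ciabattoni, F. Gulisano, Standard completeness for extensions of IMTL, *Proc. FUZZ-IEEE*, 2017.

[4] P. Baldi, K. Terui, Densification of FL chains via residuated frames, *Algebra Universalis* 75 (2016).

[5] A. Ciabattoni, N. Galatos, K. Terui, From axioms to analytic rules in nonclassical logics, *Proc. LICS*, 2008.

[6] A. Ciabattoni, G. Metcalfe, Density elimination, *Theoretical Computer Science* 403 (2008).

[7] N. Galatos, R. Horčík, Densification via polynomials, languages, and frames, *Journal of Pure and Applied Algebra* 226 (2022), 106852.

[8] N. Galatos, P. Jipsen, Residuated frames with applications to decidability, *Transactions of the AMS* 365 (2013).

[9] N. Galatos, P. Jipsen, T. Kowalski, H. Ono, *Residuated Lattices: An Algebraic Glimpse at Substructural Logics*, Elsevier, 2007.

[10] J.-Y. Girard, Linear logic, *Theoretical Computer Science* 50 (1987).

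[11] S. Jenei, Densification in classes of involutive commutative residuated lattices, arXiv:2312.05845.

[12] S. Jenei, F. Montagna, A proof of standard completeness for Esteva and Godo's logic MTL, *Studia Logica* 70 (2002).

[13] G. Metcalfe, F. Montagna, Substructural fuzzy logics, *Journal of Symbolic Logic* 72 (2007), 834–864.

[14] G. Metcalfe, C. Tsinakis, Density revisited, *Soft Computing* 21 (2017), 175–189.

[15] S. Wang, Involutive uninorm logic with the $n$-potency axiom, *Fuzzy Sets and Systems* 218 (2013), 1–23.

[16] S. Wang, Density elimination for semilinear substructural logics, arXiv preprint, 2015.

[17] S. Wang, Strong standard completeness of a hypersequent calculus for cyclic involutive residuated lattices, arXiv:2611.19940.

[18] S. Wang, A simplified proof of density elimination for involutive uninorm logic, arXiv:2612.03082.

[19] S. Wang, Density elimination for involutive uninorm logic: a revised proof and Lean formalization, arXiv:2612.03715.
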